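# On the Residual of the Analytic Wavelet Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the representation theorem of Lilly and Olhede, which expands the analytic wavelet transform of a modulated oscillation to any order $N$. The Taylor remainder of the demodulated signal is divided by the $(N+1)$th power of local time, and the wavelet is multiplied by the same power. Both resulting functions have finite energy. The residual of the expansion is their inner product, so one application of the Cauchy–Schwarz inequality bounds it at every scale. This replaces the three-part decomposition in the original proof and weakens the hypotheses on both signal and wavelet.

## I. Introduction

This paper gives a short proof of the representation theorem for the analytic wavelet transform (AWT) due to Lilly and Olhede [1, Theorem 2]. The AWT underlies wavelet ridge analysis, in which the amplitude and frequency of an oscillation are read off along a curve in the time/scale plane. Delprat et al. [2] and Mallat [3] justified this method for weak modulation. The representation theorem supplies the corrections of every order. It has been used to compare wavelets [4], and the analysis has been extended to multivariate signals [5].

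The terms of the expansion come from integrating a Taylor polynomial against the wavelet. The work lies in the residual. The signal is assumed smooth only on a bounded interval, and the wavelet may decay so slowly that its absolute moment of order $N+1$ is infinite. Lilly and Olhede therefore choose a window holding a given fraction of the wavelet's energy, cut the residual into three parts, and estimate each separately. They then relate the window to the energy fraction through the asymptotics of the wavelet's tail.

Related treatments make other assumptions. Daubechies, Lu, and Wu [6, Estimate 3.5] bound the leading-order error using global derivative bounds on the signal and absolute moments of the wavelet. Pathak and Pathak [7], following Wong [8], obtain small-scale expansions with explicit error integrals, assuming a complete asymptotic expansion at infinity for one factor of the integrand.

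Our aim is to show that the residual need not be cut at all. Moving a power of time from the signal to the wavelet turns it into an inner product of two square-integrable functions. Dividing out a zero in this way is an old device, familiar from Chernoff's proof of the pointwise convergence of Fourier series [9]. Controlling a moment expansion by a weighted norm of the kernel is also known [10]. The demodulation and the evaluation of the polynomial terms are taken from [1]. The contribution here is the treatment of the residual.

Section II fixes notation and recalls the theorem. Section III introduces the quotient on which the proof rests, and Section IV completes the proof. Section V compares the two arguments. The windowed estimates of [1], which the proof does not need, are recovered in the Appendix.

## II. Background

Integrals without limits are over $\mathbb R$, the asterisk denotes complex conjugation, and $\|\cdot\|$ is the $L^2(\mathbb R)$ norm. The Fourier transform of $x$ is $X(\omega)=\int x(t)e^{-i\omega t}\,dt$. The truncation level $N\ge0$ is a fixed integer.

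### A. The Demodulated Signal

Let $x\in L^2(\mathbb R)$ be real-valued. Its *analytic signal* $x_+$ has Fourier transform $2X$ at positive frequencies and zero at negative frequencies. Fix a time $t$ near which $x_+$ is of class $C^{N+1}$, with $x_+(t)\ne0$. The *instantaneous frequency* is $\omega(t)\equiv\Im\{x_+'(t)/x_+(t)\}$, and the *demodulated signal* is

$$
f(\tau)\equiv\frac{x_+(t+\tau)\,e^{-i\omega(t)\tau}}{x_+(t)}. \tag{1}
$$

Thus $f(0)=1$ and $\|f\|=\|x_+\|/|x_+(t)|<\infty$. Write $f_n\equiv f^{(n)}(0)/n!$. When $\omega(t)\neq0$, the *instantaneous modulation functions* of [1] are

$$
\widetilde\rho_n(t)\equiv\frac{n!\,f_n}{\omega^n(t)}. \tag{2}
$$

### B. The Transform

A wavelet $\psi\in L^2(\mathbb R)$ is *analytic* if its Fourier transform $\Psi$ vanishes at negative frequencies. The AWT at scale $s>0$ is

$$
W_\psi(t,s)\equiv\int\frac1s\,\psi^*\!\left(\frac{\tau-t}{s}\right)x(\tau)\,d\tau. \tag{3}
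$$

The Fourier transforms of $x$ and $x_+/2$ agree at positive frequencies, so by Plancherel's theorem we may replace $x$ by $x_+/2$ in (3). Substituting $\tau=t+su$ gives

$$
W_\psi(t,s)=\frac12\,x_+(t)\int\psi^*(u)\,e^{i\nu u}f(su)\,du,\qquad \nu\equiv s\omega(t). \tag{4}
$$

We also write

$$
\psi_n(u)\equiv u^n\psi(u),\qquad \widetilde\Psi_n(\nu)\equiv\nu^n\,\frac{\Psi^{(n)}(\nu)}{\Psi(\nu)}.
$$

### C. The Result to Be Proved

Lilly and Olhede choose an energy fraction $0<\alpha<1$ and a half-width $L$ with $\int_{-L}^L|\psi|^2=\alpha\|\psi\|^2$. They assume that

- (i) $|\psi(u)|$ decays like $|u|^{-r}$, with $r\ge N+2$;
- (ii) $\ln x_+\in C^{N+1}[t-sL,\,t+sL]$.

Their conclusion, which presupposes $\Psi(\nu)\ne0$, is

$$
W_\psi(t,s)=\frac12\,x_+(t)\,\Psi^*(\nu)\left[1+\sum_{n=1}^N\frac{(-i)^n}{n!}\,\widetilde\Psi_n^*(\nu)\,\widetilde\rho_n(t)+\varepsilon_{\psi,N+1}(t,s)\right]. \tag{5}
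$$

The residual $\varepsilon_{\psi,N+1}$ is the contribution to (4) of the Taylor remainder of $f$, divided by $\frac12x_+(t)\Psi^*(\nu)$. They bound it in terms of the wavelet, the energy of the signal, and the behavior of the signal inside the window.

## III. A Global Representation of the Signal

The Taylor remainder of $f$ grows like a polynomial and so has infinite energy. It also has a zero of order at least $N+1$ at the origin. Dividing out the zero removes the growth.

**Definition 1** (The Modulation Quotient). The function $Q$ is defined for $\tau\ne0$ by

$$
f(\tau)=\sum_{n=0}^Nf_n\tau^n+\tau^{N+1}Q(\tau). \tag{6}
$$

**Theorem 1** (The Energy of the Quotient). *Let $x_+\in C^{N+1}[t-\ell,t+\ell]$ for some $\ell>0$, with $x_+(t)\ne0$. Then $Q\in L^2(\mathbb R)$, and*

$$
\|Q\|\le\frac{\|f\|+2A\sqrt\ell}{\ell^{N+1}},\qquad
A\equiv\sum_{n=0}^N|f_n|\,\ell^n+\frac{\ell^{N+1}}{(N+1)!}\max_{|\tau|\le\ell}\bigl|f^{(N+1)}(\tau)\bigr|. \tag{7}
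$$

*Proof.* We have

$$
\ell^{N+1}|Q(\tau)|\le|f(\tau)|+A\min\{1,\ell/|\tau|\}. \tag{8}
$$

For $|\tau|\le\ell$ this follows from Taylor's inequality. For $|\tau|>\ell$ it follows by solving (6) for $Q$, since $(\ell/|\tau|)^k\le\ell/|\tau|\le1$ for $k\ge1$. The function $\min\{1,\ell/|\tau|\}$ has norm $2\sqrt\ell$, which gives (7). ∎

## IV. Analysis of the Transform

### A. Theorem

**Theorem 2** (The AWT Representation Theorem). *Let $x_+$ be as in Theorem 1, and let $\psi$ be an analytic wavelet with $\psi_{N+1}\in L^2(\mathbb R)$. Then $\Psi\in C^N(\mathbb R)$, and for every $s>0$*

$$
W_\psi(t,s)=\frac12\,x_+(t)\left[\sum_{n=0}^Nf_n\,(-is)^n\bigl[\Psi^{(n)}(\nu)\bigr]^*+E\right], \tag{9}
$$

*where*

$$
E\equiv s^{N+1}\int\psi_{N+1}^*(u)\,e^{i\nu u}\,Q(su)\,du \tag{10}
$$

*satisfies*

$$
|E|\le s^{N+1/2}\,\|\psi_{N+1}\|\,\|Q\|. \tag{11}
$$

*If $\Psi(\nu)\ne0$, then (5) holds with $\varepsilon_{\psi,N+1}(t,s)=E/\Psi^*(\nu)$.*

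*Proof.* For $n\le N$ the function $\psi_n$ is integrable, since it is dominated by the product of the square-integrable functions $(1+|u|)^{-1}$ and $(1+|u|)^{N+1}|\psi(u)|$. We may therefore differentiate the Fourier integral for $\Psi$ up to $N$ times. This shows that $\Psi\in C^N(\mathbb R)$ and, after conjugation, that

$$
\int u^n\psi^*(u)\,e^{i\nu u}\,du=(-i)^n\bigl[\Psi^{(n)}(\nu)\bigr]^*,\qquad 0\le n\le N. \tag{12}
$$

Insert (6), with $\tau=su$, into (4). By (12) the polynomial gives the sum in (9), and the last term gives (10). Since $u\mapsto Q(su)$ has norm $s^{-1/2}\|Q\|$, the Cauchy–Schwarz inequality shows that (10) converges absolutely and obeys (11).

If $\Psi(\nu)\neq0$, then $\nu>0$, because $\Psi$ is continuous and vanishes at negative frequencies. Hence (2) applies, and $f_ns^n=\widetilde\rho_n(t)\nu^n/n!$. Factoring $\Psi^*(\nu)$ out of (9) gives (5). ∎

### B. Comments and Interpretation

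Theorem 2 covers every case of the theorem in Section II-C. Hypothesis (i) gives $\psi_{N+1}(u)=O(1/|u|)$ at infinity, so $\psi_{N+1}\in L^2(\mathbb R)$. Hypothesis (ii) gives the assumptions of Theorem 1 with $\ell=sL$. Combining (7) and (11) then yields the explicit bound

$$
\bigl|\varepsilon_{\psi,N+1}(t,s)\bigr|\le\frac{\|\psi_{N+1}\|}{|\Psi(\nu)|\,L^{N+1/2}}\left[\frac{\|x_+\|}{|x_+(t)|\sqrt{sL}}+2A\right]. \tag{13}
$$

As in [1], nothing is required of the signal outside the window except finite energy.

Both hypotheses have been weakened. The interval of smoothness need not be related to the scale, and $x_+$ may vanish anywhere except at $t$. The wavelet need not follow a power law, and if it does then $r>N+3/2$ suffices. For example, the generalized Morse wavelets, with $\Psi(\omega)\propto\omega^\beta e^{-\omega^\gamma}$ for $\omega>0$, have $r=\beta+1$ [4]. For them the condition $\beta\ge N+1$ becomes $\beta>N+1/2$.

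The residual (10) has the same form as the transform (4), with $\psi_{N+1}$ in place of $\psi$ and $Q$ in place of $f$. Since $Q$ depends on neither the wavelet nor the scale, (11) separates the effects of scale, wavelet, and signal into three factors.

Other dual pairs of norms may also be applied to (10). If $x_+$ is bounded, then so is $Q$ by (8). If in addition $\psi_{N+1}$ is integrable, as it is when $r>N+2$, then

$$
|E|\le s^{N+1}\,\|\psi_{N+1}\|_{L^1}\,\|Q\|_{L^\infty}. \tag{14}
$$

### C. Example

Let $g\in L^2(\mathbb R)$ be real-valued with spectrum in $[-1,1]$, and hence smooth and bounded. Suppose that $g(0)=1$ and $g^{(N+1)}(0)\neq0$. Consider the slowly modulated oscillation

$$
x(\tau)=g(\delta\tau)\cos(\omega_o\tau),\qquad 0<\delta<\omega_o,
$$

whose analytic signal is $g(\delta\tau)e^{i\omega_o\tau}$. At $t=0$ we have $f(\tau)=g(\delta\tau)$. Therefore $Q(\tau)=\delta^{N+1}Q_g(\delta\tau)$, where $Q_g$ is the quotient (6) formed from $g$. By (8), $Q_g$ is bounded and square-integrable.

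Fix $s$ and a wavelet satisfying (i), and let $\delta\to0$. Then (11) gives $E=O(\delta^{N+1/2})$, and for $r>N+2$, (14) gives $E=O(\delta^{N+1})$. The Appendix shows that these rates improve on the windowed estimates for every $r\ge N+2$, however the window is chosen.

## V. Discussion

The representation theorem has been reduced to the pointwise inequality (8), the moment formula (12), and the Cauchy–Schwarz inequality. The energy fraction, the three-part decomposition, the tail constants of the wavelet, and the asymptotic formula for the window width are no longer needed. The one remaining case distinction, in (8), concerns the signal alone and is made once for all wavelets and scales.

The proof also explains why slow decay of the wavelet is harmless. At the limiting rate $r=N+2$, the function $\psi_{N+1}$ decays like $1/|u|$ and is not integrable. But the polynomial's contribution to $Q$ decays at least as fast, and their product is integrable.

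## Appendix: The Windowed Estimates

We do not claim that (13) is smaller than the bounds of [1, Appendix B] for every signal. For completeness we derive those bounds as well, using the decomposition given there and correcting its constants.

Let $\alpha$ and $L$ be as in Section II-C, and let $|\psi(u)|\le b|u|^{-r}$ for $|u|>L$. With $R(\tau)\equiv\tau^{N+1}Q(\tau)$, equation (10) reads $E=\int\psi^*(u)e^{i\nu u}R(su)\,du$. Denote by $E_I$ the part of this integral over $|u|\le L$. On $|u|>L$, substitute $R(\tau)=f(\tau)-\sum_n f_n\tau^n$, obtaining $E=E_I+E_O-\sum_{n=0}^NE_n$. Then

$$
|E_I|\le\|\psi\|\sqrt{2L\alpha}\,\sup_{|\tau|\le sL}|R(\tau)|, \tag{15}
$$

$$
|E_O|\le\|\psi\|\sqrt{\frac{1-\alpha}{s}}\;\|f\|, \tag{16}
$$

$$
|E_n|\le2b\,|f_n|\,s^n\,\frac{L^{\,n+1-r}}{r-n-1}. \tag{17}
$$

The first two follow from the Cauchy–Schwarz inequality, and the third from integrating $b|u|^{n-r}$ over $|u|>L$. The quantities estimated in [1] are $E_I$, $E_O$, and $E_n$ multiplied by $x_+(t)/2$.

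The squared bounds printed in the preprint of [1] differ from these. The counterparts of (15) and (17) lack a factor proportional to the window length $sL$. They cannot hold in general as printed: replacing $x(\cdot),t,s$ by $x(\cdot/\lambda),\lambda t,\lambda s$ leaves their left-hand sides unchanged but divides their right-hand sides by $\lambda$. The counterpart of (16) has $(1-\alpha)/2$ where the Cauchy–Schwarz inequality gives $1-\alpha$.

Finally, return to the example of Section IV-C, with $|\psi(u)|\sim d|u|^{-r}$ and $d>0$. Let $B_I$ and $B_O$ be the right-hand sides of (15) and (16), with $L$ allowed to depend on $\delta$. Since $\|f\|=\delta^{-1/2}\|g\|$, having $B_O\to0$ requires $L\to\infty$. Having $B_I\to0$ then requires $\delta L\to0$, because $g^{(N+1)}(0)\ne0$. In this range

$$
B_I\asymp\delta^{N+1}L^{N+3/2},\qquad B_O\asymp\delta^{-1/2}L^{1/2-r},
$$

where $\asymp$ means that the ratio lies between two positive constants. Thus $B_I+B_O$ is never $O(\delta^{N+1})$, the rate given by (14) for $r>N+2$. For $r=N+2$ we have $B_IB_O\asymp\delta^{N+1/2}$, so $B_I+B_O$ is at least of order $\delta^{N/2+1/4}$. This is the square root of the rate given by (11).
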